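\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\IIA}{{\sf IIA}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\title{Large sequential groups in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show in ZFC that for every cardinal $\kappa\geq\cc$ there is a sequential group $G$ in which every nontrivial sequential subgroup is closed, is not Fr\'echet, and has pseudocharacter at least $\cc$, while every nontrivial quotient has pseudocharacter at least $\kappa$. All finite powers of $G$ are sequential. This removes $\diamondsuit$ from an example of Shibakov and replaces his discrete subgroups and countable Fr\'echet quotients by trivial ones. Our group is neither abelian nor separable. Under the Invariant Ideal Axiom, no abelian or separable non Fr\'echet group with a sequential square has even the properties of his example.

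We also prove that the finest group topology on $\R$ which is coarser than the usual one and makes $(3/2)^n$ converge to $0$ is a $k_\omega$ topology whose only sequential subgroups are $\{0\}$ and $\R$. Together with a short nonexistence result, these examples answer the three questions at the end of Shibakov's paper.
\end{abstract}

\section{Introduction}\label{intro}
A recurring theme in topological algebra is the attempt to detect the convergence properties of a group in its small pieces. If a sequential group is not Fr\'echet, there are two natural places to look for a smaller group of the same kind: among its countable subgroups, and among its quotients of countable pseudocharacter.

Countable groups are by now well understood. The methods of Protasov and Zelenyuk \cite{PZ} produce a large supply of countable $k_\omega$ groups. Hru\v s\'ak and Ramos-Garc\'\i a \cite{HRG} showed that consistently all countable Fr\'echet groups are metrizable. Hru\v s\'ak and Shibakov \cite{HS1} later isolated a consistent principle, the Invariant Ideal Axiom (\IIA), under which every countable sequential group is metrizable or $k_\omega$. Applications of \IIA\ to uncountable groups appear in \cite{HS2}.

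Shibakov \cite{S} discovered that both ways of making a group smaller can fail at once. Assuming $\diamondsuit$, he built a boolean sequential non Fr\'echet group whose countable sequential subgroups are discrete and whose quotients of countable pseudocharacter are countable and Fr\'echet. He also indicated how to make its square sequential, and how to make all of its sequential subgroups closed. The countably compact sequential non Fr\'echet groups of \cite{SS}, whose quotients of countable pseudocharacter are automatically metrizable, also use $\diamondsuit$. Paper \cite{S} ends with three questions, which we paraphrase (all numbered references to \cite{S} are to the arXiv version).
\begin{itemize}
\item[(Q1)] Is there, consistently or in ZFC, an infinite sequential group whose countable sequential subgroups are finite and whose quotients of countable pseudocharacter are first countable?
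\item[(Q2)] Is there an infinite sequential group whose infinite sequential subgroups are closed, uncountable and of countable index, and whose quotients of pseudocharacter $\leq\omega_1$ are first countable?
\item[(Q3)] Is there a sequential $k_\omega$ group whose countable sequential subgroups are finite? Can one be obtained from $\R$ by making a single sequence converge to $0$?
\end{itemize}

Our main result, Example~\ref{main}, needs no additional axioms and has a stronger conclusion than the example in \cite{S}. It is a sequential non Fr\'echet group in which \emph{no nontrivial sequential subgroup and no nontrivial quotient has pseudocharacter less than $\cc$}. In particular, (Q1) has a positive answer in ZFC. The bound $\cc$ is optimal for subgroups, and for quotients it can be replaced by any prescribed cardinal. Example~\ref{reals} answers both parts of (Q3) positively with an explicit sequence, and Proposition~\ref{qtwo} shows that the answer to (Q2) is negative.

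Unlike the group in \cite{S}, ours is not abelian. A nontrivial abelian or separable group always has a nontrivial quotient of countable pseudocharacter, so this cannot be avoided. More is true: under \IIA\ no abelian or separable non Fr\'echet group with a sequential square has the weaker property of quotients obtained in \cite{S} (Proposition~\ref{iia}). We do not settle the abelian case without the assumption on the square; see Question~\ref{open}.

Several ingredients of the proofs are borrowed. The topologies in Section~\ref{kw} follow the idea of $T$-sequences \cite{PZ}. Group topologies on $\R$ without nontrivial continuous characters go back at least to Nienhuys \cite{N}. Lemma~\ref{closed} is a version of \cite[Proposition~3]{S} and rests on an argument of van Douwen \cite{vD}, adapted to groups in \cite{BZ}. Algebraically, the main example is a transfinite wreath product in the style of Hall \cite{H}. It is topologized by declaring a subgroup open, as is customary for totally disconnected groups (see, e.g., \cite{W}). Wreath products were used in \cite[Appendix]{P} to obtain locally compact groups all of whose nontrivial quotients are large.

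\section{Definitions and terminology}\label{defs}
Topological groups and rings are Hausdorff. A \emph{quotient} of a group is its quotient by a closed normal subgroup; the quotient map is open. A space is \emph{sequential} if every sequentially closed subset is closed, and \emph{Fr\'echet} if every point in the closure of a set is the limit of a sequence from that set. Sequentiality passes to open subspaces, closed subspaces and quotients, and it implies countable tightness. The \emph{pseudocharacter} $\psi(G)$ of a group is the least size of a family of neighborhoods of $1$ whose intersection is $\{1\}$.

Let $K_0\subseteq K_1\subseteq\cdots$ be compact subspaces of a Hausdorff space. In the topology \emph{determined} by the $K_n$ on their union, a set is closed if its intersection with each $K_n$ is closed. Spaces obtained in this way are called \emph{$k_\omega$ spaces}. We use the following standard facts (see \cite{FT} and \cite{E}).
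\begin{itemize}
\item[(K1)] This topology induces the original one on each $K_n$, and every compact set is contained in some $K_n$.
\item[(K2)] The product of the spaces determined by $\langle K_n\rangle$ and $\langle L_n\rangle$ is determined by $\langle K_n\times L_n\rangle$. A Hausdorff quotient of a $k_\omega$ space is determined by the images of the $K_n$.
\item[(K3)] The class of compact Hausdorff sequential spaces is closed under finite products, finite sums and Hausdorff continuous images. Hence, if every $K_n$ is sequential, so is every finite power of the space they determine.
\end{itemize}

For a polynomial $f$ with integer coefficients, $\|f\|$ is the sum of the absolute values of its coefficients. For a subset $L$ of a group, $L^{(d)}$ is the set of all products of $d$ elements of $L$.

The following known fact will be needed only in Section~\ref{abelian}.

\begin{lemma}[{see \cite[Lemma~1]{S}, \cite[Section~3.4]{AT}}]\label{small}
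Let $G$ be an abelian or separable group and $E\subseteq G\setminus\{1\}$ a countable set. Then $G$ has a closed normal subgroup $H$, disjoint from $E$, such that $\psi(G/H)\leq\omega$.
\end{lemma}

\section{Test spaces}\label{test}
For an infinite set $S$, let $A(S)$ be the one point compactification of the discrete space $S$. It is a compact Fr\'echet space, and its nonisolated point has pseudocharacter $|S|$.

Fix an almost disjoint family $\mathcal A$ of $\cc$ infinite subsets of a countable set $W$. Let $X=W\cup\mathcal A\cup\{0\}$ be the one point compactification of the Mr\'owka--Isbell space $W\cup\mathcal A$, with $0$ as the point at infinity. The space $X$ is compact, zero-dimensional and sequential, $W$ is dense in $X$, and $\mathcal A\cup\{0\}$ is a copy of $A(\cc)$. Let $Y$ be obtained from $X$ by adding a sequence of new isolated points $t_k$ converging to $0$. Then $Y$ is also compact, zero-dimensional and sequential.

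The role usually played by the sequential fan will be played by the following property. Call a subgroup $H$ of $G$ \emph{fan-like in $G$} if for every compact $K\subseteq G$ there is a sequence in $H\setminus K$ converging to $1$. Every subgroup that contains a fan-like subgroup is fan-like.

\section{$k_\omega$ groups}\label{kw}
We begin with a way to refine a group topology. Note that (ii) below follows from (i) when $G=\bigcup_nK_n$; this case is folklore.

\begin{lemma}\label{refine}
Let $G$ be a subgroup of a topological group $P$, and let $K_0\subseteq K_1\subseteq\cdots$ be compact subsets of $G$ with $1\in K_n=K_n^{-1}$. Suppose that
\begin{itemize}
\item[(i)] each $K_nK_n$ is contained in some $K_m$;
\item[(ii)] for all $g\in G$ and $n$ there are $m$ and a finite $F\subseteq G$ with $K_ng\subseteq FK_m$.
\end{itemize}
Then $G$ has a group topology, finer than the one inherited from $P$, in which $V=\bigcup_nK_n$ is an open subgroup whose topology is determined by the $K_n$. If each $K_n$ is sequential, so is every finite power of $G$.
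\end{lemma}
\begin{proof}
By (i), (K1) and (K2), the topology determined by the $K_n$ makes $V$ a topological group. Transfer it to the left cosets of $V$ by left translations, and make $G$ the topological sum of these cosets. The resulting topology is finer than that of $P$, and left translations are continuous. A map on $G$ is continuous as soon as it is continuous on every $hK_n$, $h\in G$.

Right translation by $g$ maps $hK_n$ into a set $hFK_m$. This set is compact in the new topology, so the two topologies agree on it. Hence right translations are continuous. Since $V$ is open, multiplication is continuous at $(1,1)$ and inversion is continuous at $1$. Thus $G$ is a topological group. Finally, $G^k$ is a topological sum of copies of $V^k$, so (K3) gives the last assertion.
\end{proof}

\begin{lemma}\label{closed}
Let $G$ be a sequential group with an open $k_\omega$ subgroup $V$, and let $H$ be fan-like in $G$. Then $H$ is not Fr\'echet. If $H$ is sequential, it is closed in $G$.
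\end{lemma}
\begin{proof}
Let $\langle K_n\rangle$ determine the topology of $V$, with $1\in K_0$. Consider any sequence $c_i\in H$ converging to a point $a\in G$, where $c_i\neq a$ for all $i$. We may assume that $C=\{c_i:i\in\omega\}\cup\{a\}\subseteq aV$, so that $B=C^{-1}C$ is a compact subset of $V$. For each $n$ choose points $x_{n,m}\in(H\cap V)\setminus B^{-1}K_n$ converging to $1$ as $m\to\infty$. Put
$$
A_n=\{c_n^{-1}c_mx_{n,m}:m\in\omega\},\qquad A=\bigcup_nA_n\subseteq H\cap V.
$$
Then $A_n\cap K_n=\varnothing$, so $1\notin A$. The sequence defining $A_n$ converges to $c_n^{-1}a$, and $c_n^{-1}a\to1$, so $1\in\overline A$.

A convergent sequence from $A$ has its limit in $V$. It therefore lies in some $K_n$, and hence in $\bigcup_{j<n}A_j$. So its limit is in $A$ or is one of the points $c_j^{-1}a$. In particular, the limit is not $1$.

Since $H$ is fan-like, we can take $a=1$, which shows that $H$ is not Fr\'echet. If $H$ is not closed, we can take $a\notin H$. Then no $c_j^{-1}a$ is in $H$, so $A$ is sequentially closed but not closed in $H$.
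\end{proof}

The first application answers (Q3).

\begin{example}\label{reals}
Let $\lambda=3/2$. The finest group topology $\tau$ on $\R$ which is coarser than the usual one and in which $\lambda^k\to0$ is Hausdorff, $k_\omega$, sequential and not Fr\'echet. The only sequential subgroups of $(\R,\tau)$ are $\{0\}$ and $\R$.
\end{example}

Put $F_d=\{f\in\Z[t]:\|f\|\leq d\}$. In the topology of coefficientwise convergence $t^k\to0$, and $F_d$ is the image of the compact space $(\{0\}\cup\{\pm t^k:k\in\omega\})^d$ under addition. By Lemma~\ref{refine}, the compact metrizable sets $F_d$ determine a group topology on the additive group $\Z[t]$.

\begin{claim}\label{gap}
For every $d$ there is a $c_d>0$ such that $|f(\lambda)|\geq c_d\lambda^k$ whenever $f\in F_d$ is divisible by $t^k$ and $f(\lambda)\neq0$.
\end{claim}
\begin{proof}
After dividing by $t^k$, it suffices to show that $\{f(\lambda):f\in F_d\}$ meets every bounded interval in a finite set. Take the least $d$ for which this fails, and $f_j\in F_d$ with distinct bounded values $f_j(\lambda)$. By minimality we may assume that $f_j=\sum_{i=1}^d\pm t^{k(j,i)}$, where $k(j,1)\geq\dots\geq k(j,d)$. Pass to a subsequence along which the signs are constant, $k(j,1)\to\infty$, and each difference $k(j,1)-k(j,i)$ is constant or tends to infinity.

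The terms with a constant difference contribute $c\lambda^{k(j,1)}$ to $f_j(\lambda)$, with $c$ independent of $j$. The others contribute $o(\lambda^{k(j,1)})$. Hence $c=0$, and deleting the former terms contradicts the minimality of $d$.
\end{proof}

Define $\theta:\R\times\Z[t]\to\R$ by $\theta(a,f)=a+f(\lambda)$. Its kernel is closed. Indeed, let $(a_j,f_j)\in\ker\theta$ converge to $(a,f)$ in $[-d,d]\times F_d$. Then $f_j-f\in F_{2d}$ is divisible by $t^{k_j}$ for some $k_j\to\infty$, while $(f_j-f)(\lambda)=-a_j-f(\lambda)$ is bounded. By Claim~\ref{gap} this value is $0$ for large $j$, so $\theta(a,f)=0$.

The quotient topology induced by $\theta$ is thus a Hausdorff group topology, determined by the compact metrizable sets $K_d=\theta([-d,d]\times F_d)$. It is coarser than the usual topology, and $\lambda^k\to0$ in it. Any group topology with these two properties makes $\theta$ continuous on each $[-d,d]\times F_d$. So the quotient topology is $\tau$.

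\begin{claim}\label{cyclic}
For every $\alpha>0$ the subgroup $\alpha\Z$ is fan-like and not closed in $(\R,\tau)$.
\end{claim}
\begin{proof}
Suppose $\alpha\Z$ is closed. Then $\tau$ induces a Hausdorff topology on $\R/\alpha\Z$ which is coarser than the usual compact one, hence equal to it. So there are integers $a_k$ with $|\lambda^k/\alpha-a_k|\to0$. It follows that $2a_{k+1}=3a_k$ for all large $k$. For such $k$ the number $a_k$ is divisible by every power of $2$, so $a_k=0$. This is absurd, since $\lambda^k\to\infty$ in the usual sense.

Now fix $d$. Choose $k_0<k_1<\cdots$ such that $k_{i+1}-k_i\to\infty$ and $\lambda^{k_i}$ converges modulo $\alpha$, and put $z_j=\sum_{i=0}^{2d+1}(-1)^it^{k_{j+i}}$. There are $h_j\in\alpha\Z$ with $|h_j-z_j(\lambda)|\to0$, and so $h_j\to0$ in $\tau$. We show that $h_j\notin K_d$ for large $j$.

Otherwise, for infinitely many $j$ there are $f_j\in F_d$ such that the numbers $(z_j-f_j)(\lambda)$ are bounded. The polynomial $z_j$ has more terms than $f_j$, and the gaps between its exponents tend to infinity. So there are integers $g_j\to\infty$ and, for each such $j$, an exponent $k=k(j)$ of $z_j$ at distance at least $g_j$ from all its other exponents and from all exponents of $f_j$. Write
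$$
z_j-f_j=p_j\pm t^k+q_j,
$$
where $p_j,q_j\in F_{3d+2}$, $t^{k+g_j}$ divides $p_j$, and $\deg q_j\leq k-g_j$. Then $\lambda^{-k}q_j(\lambda)\to0$. By Claim~\ref{gap}, $\lambda^{-k}|p_j(\lambda)|$ is either $0$ or at least $c_{3d+2}\lambda^{g_j}$. Hence $|(z_j-f_j)(\lambda)|\geq\lambda^k/2$ for large $j$, a contradiction.
\end{proof}

By Claim~\ref{cyclic} and Lemma~\ref{closed}, a nontrivial sequential subgroup of $(\R,\tau)$ is $\tau$-closed and not Fr\'echet. It is then closed in the usual topology, and by Claim~\ref{cyclic} it is not cyclic. So it equals $\R$. This completes Example~\ref{reals}.

\medskip
In the main example all cyclic subgroups will be controlled at once by means of a ring in which the integers are dense.

\begin{lemma}\label{ring}
There is a topological ring $R$ of cardinality $\cc$, determined by an increasing sequence of compact sequential sets $C_d$ with $0\in C_d=-C_d$, such that
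\begin{itemize}
\item[(R1)] $R$ is an integral domain containing $\Z$ as a dense subring;
\item[(R2)] $R$ contains a copy of $A(\cc)$;
\item[(R3)] $R$ has an open ideal $I$ of index $2$;
\item[(R4)] for every nonzero $r\in R$ and every compact $C\subseteq R$ there are integers $m_i$ such that $m_i\to0$ in $R$ and $m_ir\notin C$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Z[Y]$ be the commutative polynomial ring whose variables are the points of $Y\setminus\{0\}$, and identify $0\in Y$ with the zero polynomial. Let $\Z[X]$ be the subring generated by $X$. Every continuous $\varphi:Y\to\Z$ with $\varphi(0)=0$ extends to a homomorphism from $\Z[Y]$ to the discrete ring $\Z$. Since $Y$ is zero-dimensional, these homomorphisms separate points. They generate a Hausdorff ring topology $\rho$ in which the inclusion of $Y$ is continuous.

Put $B_d=\{f\in\Z[Y]:\deg f\leq d,\ \|f\|\leq d\}$. This is the set of sums of at most $d$ signed monomials of degree at most $d$. It is therefore a finite union of continuous images of finite powers of $Y$, and so is compact and sequential in $\rho$. Give $\Z[Y]$ the topology determined by the $B_d$. Since $B_d+B_d$ and $B_dB_d$ are contained in $B_{2d^2}$, this is a ring topology by (K2).

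Let $\langle w_k:k\in\omega\rangle$ list every point of $W\cup\{0\}$ infinitely often. We choose positive even integers $n_k$ by recursion. Let $h_k$ be the endomorphism of $\Z[Y]$ that sends $t_j$ to $n_j-w_j$ for $j<k$ and fixes all other variables. For $f\in B_k$, let $f^*$ be the result of substituting $t_k-w_k$ for $t_k$ in $h_k(f)$. The numbers $\|f^*\|$, $f\in B_k$, are bounded. Choose $n_k$ larger than all of them.

Suppose $f\in B_k$ and $h_k(f)\neq0$. Then $f^*\neq0$, and $h_{k+1}(f)$ is obtained from $f^*$ by putting $t_k=n_k$. View $f^*$ as a polynomial in the remaining variables with coefficients in $\Z[t_k]$. A nonzero $p\in\Z[t_k]$ has no integer root larger than $\|p\|$, so $h_{k+1}(f)\neq0$. Let $h:\Z[Y]\to\Z[X]$ be the homomorphism that fixes $X$ and sends every $t_k$ to $n_k-w_k$. Since $h(f)=h_k(f)$ for large $k$, and $h=h\circ h_d$, we obtain
\begin{equation}\label{kernel}
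h(f)=0\iff h_d(f)=0\qquad\text{for all }f\in B_d.
\end{equation}
The map $h_d$ is $\rho$-continuous, because evaluating $h_d(f)$ at $\varphi$ amounts to evaluating $f$ at a function that differs from $\varphi$ at finitely many isolated points. By \eqref{kernel}, the kernel of $h$ meets each $B_d$ in a closed set, and is therefore closed.

Let $R$ be $\Z[X]$ with the quotient topology induced by $h$, and put $C_d=h(B_d)$. The space $X$ embeds in $R$, which gives (R2). Since $t_k\to0$, we have $n_k-w_k\to0$ in $R$. So the closure of $\Z$ is a closed subring containing $W$, hence $X$, and (R1) follows.

Let $I$ consist of the elements of $R$ with an even constant term. As every $n_k$ is even, $h^{-1}(I)$ is the set of elements of $\Z[Y]$ with an even constant term. This set is $\rho$-open, which proves (R3).

For (R4), let $C\subseteq C_d$. The integers $n_k^{d+1}$ with $w_k=0$ converge to $0$ in $R$. Choose $e$ so that $t_k^{d+1}r-f\in B_e$ for all $k$ and all $f\in B_d$. Suppose that $k\geq e$, $w_k=0$ and $n_k^{d+1}r=h(f)$ for some $f\in B_d$. Applying \eqref{kernel} to $t_k^{d+1}r-f$ gives $t_k^{d+1}r=h_e(f)$. This is impossible, since $\deg h_e(f)\leq d$.
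\end{proof}

\section{Example}\label{exa}
We can now prove the main result.

\begin{example}\label{main}
For every cardinal $\kappa\geq\cc$ there is a torsion-free group $G$ of cardinality $\kappa$, with an open $k_\omega$ subgroup, such that
\begin{itemize}
\item[(a)] every finite power of $G$ is sequential;
\item[(b)] every nontrivial sequential subgroup of $G$, including $G$ itself, is closed, is not Fr\'echet, and contains a copy of $A(\cc)$;
\item[(c)] every continuous homomorphism from $G$ into a group of pseudocharacter less than $\kappa$ is trivial.
\end{itemize}
In particular, $G$ has no nontrivial countable sequential subgroup and no nontrivial quotient of countable pseudocharacter.
\end{example}

To obtain (b) we arrange that every element has a power in a topological $R$-module. To obtain (c) we give every generator $\kappa$ conjugates that converge to $1$.

A \emph{node} is a pair $z=(\alpha,s)$, where $\alpha<\kappa$ and $s$ is a finite subset of $\kappa\setminus(\alpha+1)$. We call $\alpha$ the \emph{level} of $z$, and write $T$ for the set of all nodes. For $\alpha<\beta<\kappa$ put $z|\beta=(\beta,s\setminus(\beta+1))$, and say that $z$ is \emph{below} $z|\beta$. This is a strict partial order in which the nodes above a given node form a chain. For a node $y$ of level $\beta$, let $\sigma_y$ be the involution of $T$ that sends each $(\alpha,s)$ below $y$ to $(\alpha,s\triangle\{\beta\})$ and fixes all other nodes.

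\begin{claim}\label{perm}
\begin{itemize}
\item[(1)] $\sigma_y$ preserves levels, and $\sigma_y(z|\beta)=(\sigma_yz)|\beta$ whenever $z|\beta$ is defined.
\item[(2)] If $y$ is not below $x$, then $\sigma_y\sigma_x\sigma_y=\sigma_{\sigma_yx}$.
\item[(3)] Any node can be moved to any other node of the same level by a product of maps $\sigma_y$, with each $y$ of a higher level.
\item[(4)] Every product of maps $\sigma_y$ has finite order.
\end{itemize}
\end{claim}
\begin{proof}
(1) If the level of $y$ is at most $\beta$, both sides equal $z|\beta$. Otherwise $z$ is below $y$ exactly when $z|\beta$ is, and the equality follows.

(2) The case $x=y$ is trivial. If $x$ and $y$ are incomparable, then $\sigma_x$ and $\sigma_y$ have disjoint supports and $\sigma_yx=x$. Let $x$ be below $y$. By (1), the support of $\sigma_y\sigma_x\sigma_y$ consists of the nodes below $\sigma_yx$. On such a node the two applications of $\sigma_y$ change the same element of $s$ and cancel, so the product acts as $\sigma_{\sigma_yx}$.

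(3) If $x=(\alpha,s)$ and $\beta>\alpha$, then $\sigma_{x|\beta}x=(\alpha,s\triangle\{\beta\})$.

(4) Let $F$ be the finite set of levels of the nodes $y$ involved. The product changes only $s\cap F$, so all of its orbits have at most $2^{|F|}$ points.
\end{proof}

Fix pairwise disjoint sets $E_\alpha\subseteq\kappa\setminus(\alpha+1)$, $\alpha<\kappa$, each of size $\kappa$. Call a node $(\alpha,s)$ \emph{special} if $s\neq\varnothing$ and $\min s\in E_\alpha$.

\begin{claim}\label{special}
\begin{itemize}
\item[(1)] Every level contains $\kappa$ special nodes.
\item[(2)] Every node is below only finitely many special nodes.
\item[(3)] Every $\sigma_y$ maps all but finitely many special nodes to special nodes.
\end{itemize}
\end{claim}
\begin{proof}
For (1) take the nodes $(\alpha,\{\beta\})$ with $\beta\in E_\alpha$. If $(\alpha,s)|\beta$ is special, then $s$ meets $E_\beta$; this gives (2). For (3), let $y=(\beta,t)$ and let $(\alpha,s)$ be a special node below $y$. If $\min s<\beta$, then $\sigma_y$ does not change $\min s$. Otherwise $s$ is $t$ or $t\cup\{\beta\}$. Since $s$ determines $\alpha$, there are at most two such nodes.
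\end{proof}

Let $R$, $I$ and $C_d$ be as in Lemma~\ref{ring}. Give $R^T$ the product topology and $\Sym(T)$ the topology of pointwise convergence on the discrete set $T$. Let $P=R^T\rtimes\Sym(T)$ be the topological group with multiplication
$$
(m,\gamma)(m',\gamma')=(m+\gamma m',\gamma\gamma'),\qquad(\gamma m')(z)=m'(\gamma^{-1}z).
$$
We identify $m\in R^T$ with $(m,1)$, and write $e_x$ for the characteristic function of $\{x\}$. Let $M$ be the normal subgroup of $P$ consisting of all finitely supported functions $T\to I$. Put
$$
u_x=(e_x,\sigma_x)\qquad(x\in T),
$$
and let $G$ be the subgroup of $P$ generated by $M$ and all the $u_x$. Clearly $|G|=\kappa$, and $m$ has finite support whenever $(m,\gamma)\in G$.

Since $\sigma_x$ fixes $x$, we have $u_x^2=2e_x\in M$ and $u_x^{-1}=(-e_x,\sigma_x)$. Thus every element of $G$ is a product of elements of $M$ and elements $u_x$, without inverses. Direct computation, using Claim~\ref{perm}(2), gives
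\begin{align}
u_yu_xu_y^{-1}&=u_{\sigma_yx}&&\text{if $y$ is not below $x$,}\label{cone}\\
mu_xm^{-1}&=u_x&&\text{if $m\in M$ vanishes at all nodes below $x$,}\label{ctwo}\\
u_y(re_x)u_y^{-1}&=re_{\sigma_yx}&&\text{for all $r\in I$.}\label{cthree}
\end{align}

\begin{claim}\label{power}
$G$ is torsion-free, and every element of $G$ has a positive power in $M$.
\end{claim}
\begin{proof}
We first check that for every $(m,\gamma)\in G$ and every node $z=(\alpha,s)$,
\begin{equation}\label{portrait}
\gamma^{-1}z=\bigl(\alpha,\ s\triangle\{\beta>\alpha:m(z|\beta)\notin I\}\bigr).
\end{equation}
This holds for the elements of $M$ and for each $u_x$. Suppose it holds for $(m,\gamma)$ and $(m',\gamma')$. Then $\gamma'^{-1}\gamma^{-1}z$ differs from $z$ at $\beta$ if and only if exactly one of $m(z|\beta)$ and $m'((\gamma^{-1}z)|\beta)$ lies outside $I$. By Claim~\ref{perm}(1) the second value is $(\gamma m')(z|\beta)$. Since $I$ has index $2$, the condition says that $(m+\gamma m')(z|\beta)\notin I$. So \eqref{portrait} holds for the product.

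Let $g=(m,\gamma)\neq1$. By \eqref{portrait}, $m\neq0$. Pick a node $z$ of maximal level in the support of $m$. By \eqref{portrait} again, $\gamma z=z$. Hence for $n\geq1$ the first component of $g^n$ takes the value $n\,m(z)\neq0$ at $z$, and $g$ has infinite order. By Claim~\ref{perm}(4), $\gamma$ has a finite order $n$. Then $g^n$ is a finitely supported element of $R^T$, and $g^{2n}\in M$.
\end{proof}

We now define the topology of $G$. Put
$$
L=\{1\}\cup\{u_x,u_x^{-1}:x\text{ is special}\}.
$$
A basic neighborhood of $1$ in $P$ imposes conditions at finitely many nodes. It contains $u_x^{\pm1}$ unless one of these nodes is equal to $x$ or is below $x$. By Claim~\ref{special}(2), $L$ is a copy of $A(\kappa)$ with $1$ as its nonisolated point.

Let $M_d$ be the set of all sums of $d$ elements of the form $re_x$, where $r\in C_d\cap I$ and $x\in T$. It is a continuous image of $((C_d\cap I)\times A(T))^d$, with $e_\infty=0$ for the point $\infty$ of $A(T)$. So it is compact and sequential. The sets $M_d$ are symmetric, increasing and invariant under conjugation in $P$. They cover $M$, and $M_d+M_d\subseteq M_{2d}$. It follows that the sets
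$$
K_d=L^{(d)}M_d
$$
are compact, sequential, symmetric and increasing, and that $K_dK_d\subseteq K_{2d}$.

It remains to check condition (ii) of Lemma~\ref{refine}. The set $gLg^{-1}\setminus L$ is finite for $g\in M$, by \eqref{ctwo} and Claim~\ref{special}(2). It is finite for $g=u_y$, by \eqref{cone} and Claim~\ref{special}(2),(3). This property passes to products, so it holds for all $g\in G$. Consequently, for every $g\in G$ there is a finite $F\subseteq G$ with $Lg\subseteq FL$. By induction on $d$, for every $g\in G$ there is a finite $F\subseteq G$ with $L^{(d)}g\subseteq FL^{(d)}$. For this $F$,
$$
K_dg=L^{(d)}gM_d\subseteq FK_d.
$$
Give $G$ the topology provided by Lemma~\ref{refine}. Then $G$ has an open $k_\omega$ subgroup and satisfies (a). Its topology is finer than that of $P$ and agrees with it on each $K_d$.

\begin{proof}[Proof of {\rm(b)}]
Let $H$ be a nontrivial subgroup of $G$. By Claim~\ref{power} it contains a nonzero $v\in M$. The map $r\mapsto rv$ from $R$ to $M$ is one-to-one by (R1). It is continuous as a map into $P$, and it takes each $C_d$ into some $M_e$. Hence it is continuous as a map into $G$.

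Fix a node $z$ with $v(z)\neq0$. If $K\subseteq G$ is compact, then $C=\{m(z):(m,\gamma)\in K\}$ is compact in $R$. By (R4) there are integers $m_i\to0$ with $m_iv(z)\notin C$. The elements $m_iv$ lie in $H\setminus K$ and converge to the identity. Thus $H$ is fan-like in $G$.

Suppose that $H$ is sequential. By Lemma~\ref{closed} it is closed and not Fr\'echet. Since $\Z$ is dense in $R$, it contains $Rv$, and so contains a copy of $A(\cc)$ by (R2).
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Let $H$ be the kernel of such a homomorphism. It is a normal subgroup and an intersection of fewer than $\kappa$ neighborhoods of $1$. Fix $r\in I$. Each of these neighborhoods contains all but finitely many points of $L$, and all but finitely many of the points $re_x$, $x\in T$. So fewer than $\kappa$ of these points lie outside $H$. By Claim~\ref{special}(1), every level contains a node $x$ such that both $u_x$ and $re_x$ are in $H$.

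By Claim~\ref{perm}(3), \eqref{cone} and \eqref{cthree}, for every $x'$ of the same level the elements $u_{x'}$ and $re_{x'}$ are conjugate to $u_x$ and $re_x$, respectively. Hence $H$ contains all the generators of $G$.
\end{proof}

\begin{remark}
The bounds in Example~\ref{main} are optimal. By (b), every nontrivial sequential subgroup has pseudocharacter at least $\cc$. On the other hand, in any sequential group the closure of a cyclic subgroup is sequential and has cardinality at most $\cc$. By (c), every nontrivial quotient of $G$ has pseudocharacter $\kappa=|G|$. For $\kappa=\cc$, all nontrivial sequential subgroups and all nontrivial quotients have pseudocharacter exactly $\cc$.
\end{remark}

\begin{remark}
Commutativity is sacrificed only for the sake of (c). The additive group of $R$ is a monothetic $k_\omega$ group that satisfies (a) and (b), by the same argument.
\end{remark}

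\section{Abelian and separable groups}\label{abelian}
By Lemma~\ref{small}, no nontrivial abelian or separable group has property (c). In this section we show that such groups are subject to further restrictions. The first of them settles (Q2).

\begin{proposition}\label{qtwo}
If $G$ is separable and all of its quotients of pseudocharacter $\leq\omega_1$ are first countable, then $G$ is metrizable. Consequently, there is no group as in {\rm(Q2)}.
\end{proposition}
\begin{proof}
It is enough to show that $\psi(G)\leq\omega$. Suppose not. Using Lemma~\ref{small} at successor steps and intersections at limit steps, build a strictly decreasing sequence $\langle H_\alpha:\alpha<\omega_1\rangle$ of closed normal subgroups with $\psi(G/H_\alpha)\leq\omega$. Put $H=\bigcap_\alpha H_\alpha$. Then $\psi(G/H)\leq\omega_1$, so the separable group $G/H$ is first countable, and hence second countable. But it contains the strictly decreasing $\omega_1$-sequence of closed sets $H_\alpha/H$, which is impossible.

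Now let $G$ be as in (Q2), and let $D$ be a countably infinite subgroup. The group $\overline D$ is sequential, so it has countable index, and $G$ is separable. Thus $G$ is metrizable and $D$ is sequential, a contradiction.
\end{proof}

For $\kappa\geq\omega_2$, Example~\ref{main} meets every requirement of (Q2) except the one on the index.

We turn to \IIA. Ideals are assumed to contain all finite sets. An ideal $\mathcal J$ on $\omega$ is \emph{$\omega$-hitting} if for every countable family of infinite subsets of $\omega$ some $J\in\mathcal J$ meets each of them in an infinite set. An ideal $\mathcal I$ is \emph{tame} if for every $Z\notin\mathcal I$, every $f:Z\to\omega$ and every $\omega$-hitting $\mathcal J$ there is a $J\in\mathcal J$ with $f^{-1}[J]\notin\mathcal I$.

We use the following results from \cite[Section~2]{HS1}. The axiom \IIA\ is consistent with ZFC, and it implies that separable Fr\'echet groups are metrizable. Let $D$ be a countable nondiscrete subgroup of a sequential group, and let $\mathcal I$ be the ideal of nowhere dense subsets of $D$. In the terminology of \cite{HS1}, $D$ is groomed and $\mathcal I$ is invariant and weakly closed. So if $\mathcal I$ is tame, \IIA\ asserts that one of the following holds.
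\begin{itemize}
\item[(I)] There is a countable $\mathcal S\subseteq\mathcal I$ such that every infinite sequence convergent in $D$ meets some member of $\mathcal S$ in an infinite set.
\item[(II)] There is a countable family $\mathcal H$ of somewhere dense subsets of $D$ such that for every nonempty open $U\subseteq D$ some $H\in\mathcal H$ satisfies $H\setminus U\in\mathcal I$.
\end{itemize}
The next lemma adapts the treatment of Fr\'echet groups in \cite{HS1}. Related applications of \IIA\ are the subject of \cite{HS2}, and we claim no priority for the lemma.

\begin{lemma}[\IIA]\label{capture}
Let $D$ be a countable nonmetrizable subgroup of a sequential group $G$. Then there are sets $N_0\subseteq N_1\subseteq\cdots$, nowhere dense in $D$, such that no sequence of points $a_i\in D\setminus N_i$ converges in $G$.
\end{lemma}
\begin{proof}
We first show that $\mathcal I$ is tame. Let $Z\notin\mathcal I$ and $f:Z\to\omega$, and let $\mathcal J$ be $\omega$-hitting. If some $f^{-1}(n)$ is somewhere dense, take $J=\{n\}$. Otherwise let $F_n$ be the closure of $f^{-1}(n)$ in $G$. Call $z\in G$ \emph{good} if there is a countable family $\mathcal P_z$ of infinite subsets of $\omega$ such that $z\in\overline{f^{-1}[J]}$ whenever $J$ meets each member of $\mathcal P_z$ in an infinite set.

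The set of good points is sequentially closed, so its complement $U$ is open. If $z_i\in F_{n_i}$, the $n_i$ are distinct and $z_i\to z$, then $z$ is good. Therefore each point of $U$ belongs to only finitely many $F_n$, and each set $U\cap\bigcup_{n\geq k}F_n$ is sequentially closed, hence closed, in $U$. So $\langle F_n\rangle$ is locally finite at every point of $U$.

Let $O$ be a nonempty open subset of $D$ contained in $\overline Z$. The sets $F_n\cap D$ are nowhere dense in $D$ and cover $Z$, so they cannot form a locally finite family at a point of $O$. Thus all points of $O$ are good. Choose $J\in\mathcal J$ that meets each member of $\bigcup_{z\in O}\mathcal P_z$ in an infinite set. The closure of $f^{-1}[J]$ contains $O$, as required.

If (II) holds, the interiors of the closures of the members of $\mathcal H$ form a countable $\pi$-base of $D$, and the group $D$ is metrizable. So (I) holds. Enumerate the left translates of the members of $\mathcal S\cup\{\{1\}\}$ by elements of $D$, and let $N_k$ be the union of the first $k$ of them.

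Suppose that points $a_i\in D\setminus N_i$ converge in $G$. Choose $j(i)>i$ with $a_iN_i\subseteq N_{j(i)}$. The points $a_i^{-1}a_{j(i)}\in D\setminus N_i$ converge to $1$. Since the $N_k$ cover $D$, these points form an infinite set. This set meets every $N_k$ in a finite set, contradicting (I).
\end{proof}

\begin{proposition}[\IIA]\label{iia}
Let $G$ be a group such that $G\times G$ is sequential. If $G$ has a separable Fr\'echet quotient that is not locally compact, then $G$ is Fr\'echet. In particular, if $G$ is abelian or separable and all of its quotients of countable pseudocharacter are countable and Fr\'echet, then $G$ is Fr\'echet.
\end{proposition}
\begin{proof}
Let $Q$ be such a quotient. It is metrizable, and no closed ball around $1$ is compact. For each $n$ choose distinct points $q_{n,m}\neq1$, $m\in\omega$, that form a closed discrete set and lie within distance $2^{-n}$ of $1$. The space $Q\times G$ is an open image of $G\times G$, so it is sequential.

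Suppose $G$ has a countable nonmetrizable subgroup $D$. Take $N_n$ from Lemma~\ref{capture}, write $D\setminus N_n=\{a_{n,m}:m\in\omega\}$, and put
$$
A=\{(q_{n,m},a_{n,m}):n,m\in\omega\}.
$$
Each $D\setminus N_n$ is dense in $D$, so $(1,1)\in\overline A\setminus A$. A convergent sequence of distinct points of $A$ can use each value of $n$ only finitely often, because $\{q_{n,m}:m\in\omega\}$ is closed and discrete. By Lemma~\ref{capture} it cannot use infinitely many values of $n$. So $A$ is sequentially closed, a contradiction.

Thus all countable subgroups of $G$ are metrizable, and so are their closures. Since $G$ has countable tightness, it is Fr\'echet.

For the last assertion we may assume that $G$ is not discrete. Take points $c_i\neq1$ converging to $1$ and apply Lemma~\ref{small} to $\{c_i:i\in\omega\}$. The resulting quotient is countable, Fr\'echet and not discrete. By the Baire category theorem it is not locally compact.
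\end{proof}

Together with \cite[Example~2 and Remark~3]{S}, this shows that the existence of an abelian non Fr\'echet group with a sequential square, all of whose quotients of countable pseudocharacter are countable and Fr\'echet, is independent of ZFC. By Example~\ref{main}, it becomes a theorem of ZFC once the word `abelian' is omitted. We have not been able to decide the remaining case.

\begin{question}\label{open}
Is there, in ZFC, an abelian or separable sequential group that is not Fr\'echet, but all of whose quotients of countable pseudocharacter are Fr\'echet?
\end{question}

By Proposition~\ref{iia}, under \IIA\ either the square of such a group is not sequential, or all of its separable quotients of countable pseudocharacter are locally compact. Finally, the group of Example~\ref{main} has many closed normal subgroups, which suggests the following.

\begin{question}
Can a group with properties {\rm(a)--(c)} be topologically simple?
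\end{question}

\end{document}
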